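# Global Persistence in Directed Percolation beyond Perturbation Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study critical directed percolation started from a full lattice, and the probability $P(T)$ that the fluctuation of the total population keeps one sign up to time $T$. Existing results come from a formal one-loop expansion and from simulations, and they disagree in one dimension. For the spread-out model in $d>4$ we prove that the fluctuation becomes an Ornstein–Uhlenbeck process in logarithmic time and that $P(T)=T^{-2+o(1)}$. For bond percolation in $d=1$ we prove that $P(T)$ lies between two negative powers of $T$, for either sign. This excludes, in the thermodynamic limit, the exponential decay reported for positive fluctuations. We also prove that no scaling limit in $d=1$ is Markovian.

## 1 Motivations

### 1.1 Directed percolation

Sites are pairs $(x,n)$, and bonds point from level $n$ to level $n+1$. We use two lattices.

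- In the *spread-out* model, $x\in\mathbb Z^d$, and $(x,n)$ is joined to $(y,n+1)$ when $0<\|x-y\|_\infty\le L$.
- In the *one-dimensional* model, $x+n$ is even, and $(x,n)$ is joined to $(x\pm1,n+1)$.

Bonds are open independently with the critical probability $p_c$. Every site of level $0$ is occupied. We put $\xi_n(x)=1$ if an open path joins level $0$ to $(x,n)$, and $\xi_n(x)=0$ otherwise. The density is $\rho_n=\mathbb E\,\xi_n(x)$.

### 1.2 Global persistence

The fluctuation of the global order parameter is the limit in law, over growing boxes $\Lambda$,

$$\Psi_n=\lim_{\Lambda}|\Lambda|^{-1/2}\sum_{x\in\Lambda}\big(\xi_n(x)-\rho_n\big).$$

Up to a fixed time the field $\xi$ has a finite range of dependence. Hence $\Psi$ is a centred Gaussian sequence with covariance

$$\mathcal C(m,n)=\sum_y\operatorname{Cov}\big(\xi_m(y),\xi_n(x)\big)\ge0 ,$$

where the sign follows from Harris' inequality. We write $\sigma_n^2=\mathcal C(n,n)$ and $A(m,n)=\mathcal C(m,n)/\sigma_m\sigma_n$. The persistence probability is

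$$P(T)=\mathbb P(\Psi_n>0\text{ for }1\le n\le T),$$

and it is the same for the negative sign.

Global persistence was introduced for critical magnets in [2]. For directed percolation, Oerding and van Wijland [1] combined field theory with the expansion of Majumdar and Sire [3]. They predicted $P(T)\approx T^{-\theta_p}$, with $\theta_p=2$ for $d\ge4$ and $\theta_p=2+0.059\,\varepsilon+O(\varepsilon^2)$ for $d=4-\varepsilon$. The correction involves a non-Markovian part of the autocorrelation. In $d=1$, however, Hinrichsen and Koduvely [4] observed a power law only for negative fluctuations, and exponential decay for positive ones. Later one-loop work treated ageing in the contact process [5] and magnets with an initial magnetization [6]. We know of no proof, in any dimension, that $P(T)$ decays algebraically.

Below, $f\lesssim g$ means $f\le Cg$, and $f\asymp g$ means that this holds both ways. The positive constants $c,C$ may change from line to line and may depend on $d$ and $L$.

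**Theorem 1.** *Let $d\ge5$ and let $L$ be large enough. There is $\sigma>0$ such that, as $m\to\infty$ and uniformly in $n\ge m$,*

$$\mathcal C(m,n)=\sigma^2(m/n)^2+o(1).\tag{1.1}$$

*Moreover $P(T)=T^{-2+o(1)}$.*

**Theorem 2.** *In the one-dimensional model there are $0<\theta_-\le\theta_+<\infty$ such that*

$$T^{-\theta_+}\lesssim P(T)\lesssim T^{-\theta_-}.\tag{1.2}$$

*Moreover $1-A(n-s,n)\gtrsim(s/n)^{1-c}$ for $1\le s<n$. No subsequential limit of $A(\lfloor Nt\rfloor,\lfloor Nt'\rfloor)$ is the correlation function of a Gaussian Markov process.*

Section 2 expresses the covariance through clusters and collects the results we rely on. Section 3 analyses the autocorrelation, and Sec. 4 controls it at short time differences. The persistence probability is obtained in Sec. 5 and compared with simulations in Sec. 6. Three lemmas are proved in the Appendix.

## 2 Dual formulation

### 2.1 Clusters

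For a finite set $S$ at level $0$, let $\eta^S$ be its cluster and $\eta^S_k$ the part at level $k$. We drop the superscript when $S=\{0\}$. A tilde marks an independent copy. Put

$$q_k(S)=\mathbb P(\eta^S_k=\emptyset),\qquad u_k=1-q_k,\qquad \Gamma_k(S,S')=q_k(S\cup S')-q_k(S)q_k(S').$$

Reversing the bonds shows that $q_k(S)$ is the probability that $\xi_k$ vanishes on $S$. In particular $u_k(0)=\rho_k$.

For $m\le n$, let $V_m(n)$ be the variance per site of the conditional mean of the population at time $n$, given $\xi_m$. Conditioning on the bonds between levels $m$ and $n$ gives

$$\mathcal C(m,n)=\sum_y\mathbb E\,\Gamma_m(\eta_{n-m},y),\qquad V_m(n)=\sum_y\mathbb E\,\Gamma_m(\eta_{n-m},\tilde\eta_{n-m}+y).\tag{2.1}$$

By the Cauchy–Schwarz inequality,

$$A(m,n)^2\le V_m(n)/\sigma_n^2.\tag{2.2}$$

Now reveal $\eta^S$. If it dies before level $k$, a path from $S'$ to level $k$ must avoid it, and the bonds of such a path are unexplored. This standard conditioning gives

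$$q_k(S)-q_k(S\cup S')=\mathbb E\big[1\{\eta^S_k=\emptyset\}\,\tilde{\mathbb P}(S'\text{ reaches level }k\text{ avoiding }\eta^S)\big].\tag{2.3}$$

Subtracting this from $q_k(S)u_k(S')$, we get

$$0\le\Gamma_k(S,S')\le\mathbb P\otimes\tilde{\mathbb P}\big(\text{a path of }\tilde\eta^{S'}\text{ ending at level }k\text{ meets }\eta^S\big).\tag{2.4}$$

### 2.2 Above four dimensions

Let $\tau_n(x)=\mathbb P(x\in\eta_n)$ and $h_n(S)=\mathbb E|\eta^S_n|$. For $d>4$ and large $L$, the following facts are known.

1. There are $a>0$ and $K\ge1$, with $K$ independent of $L$, such that for $n\ge1$ [7]
$$h_n(0)=a+O(n^{2-d/2}),\qquad h_n(0)\le K,\qquad\|\tau_n\|_\infty\le KL^{-d}n^{-d/2}.\tag{2.5}$$
Since $h_n(0)$ is submultiplicative, $h_n(0)\ge1$.
2. There is $b>0$ such that [8]
$$\rho_n-\rho_{n+1}\sim b/n^2,\qquad\rho_n\sim b/n.\tag{2.6}$$
3. The law of $\eta$ conditioned on $\eta_n\ne\emptyset$ converges on cylinder events [9, 8]. Every finite nonempty $S$ is a possible value of some $\eta_t$, so
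$$\lim_n u_n(S)/\rho_n\ \text{ exists.}\tag{2.7}$$
4. Conditioned on $\eta_j\neq\emptyset$, the process $(|\eta_{\lfloor\lambda j\rfloor}|/j)_{\lambda\ge1}$ converges in finite-dimensional distributions to Feller's branching diffusion, started from an exponential variable [10].

Put $B_s=\tau_s*\tau_s$. For $g\ge0$, the tree-graph inequality [11] gives

$$\mathbb E\sum_{x,x'\in\eta_j}g(x-x')\le K\sum_{i=0}^j\langle B_i,g\rangle.\tag{2.8}$$

The term $i=0$ is absent if we require $x\ne x'$. In particular $\mathbb E|\eta_j|^2\lesssim j+1$. Bounding the longest factor of a convolution in the supremum norm, we find, with $K_1=3K^4$,

$$\sum_{i\ge0}\|B_i*B_s\|_\infty\le K_1L^{-d}s^{1-d/2}\quad(s\ge1),\qquad\sum_{i,i'\ge0}\|B_i*B_{i'}*B_s\|_\infty\lesssim(1+s)^{2-d/2}.\tag{2.9}$$

We need two estimates on the mass of a cluster that later dies. For $k\le n/2$, Cauchy–Schwarz and (2.6) give

$$\mathbb E\big[|\eta_{n-k}|;\eta_n=\emptyset\big]\le\big(\mathbb E|\eta_{n-k}|^2\,(\rho_{n-k}-\rho_n)\big)^{1/2}\lesssim(k/n)^{1/2}.\tag{2.10}$$

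The final bound is trivial for $k>n/2$.

Next, normalize the exponential variable $Z$ in fact 4 to have mean one. Given $Z$, the diffusion is extinct at time $\lambda$ with probability $e^{-Z/(\lambda-1)}$. The extinction probabilities converge by (2.6), and (2.8) gives uniform integrability. Since $\mathbb E[Ze^{-Z/(\lambda-1)}]=(1-1/\lambda)^2$,

$$\mathbb E\big[|\eta_j|;\eta_n=\emptyset\big]=a(1-j/n)^2+o(1)\qquad(j\to\infty).\tag{2.11}$$

This is uniform in $n\ge j$, because the left side is monotone in $n$.

For a function $\Phi$ of finite sets, put $\|\Phi\|=\sup_{S,z}|\Phi(S\cup z)-\Phi(S)|$. For a finite box $\Lambda$ and a pattern $\alpha$ with $0\in\alpha\subset\Lambda$, put

$$\Phi^\alpha(S)=\#\{x\in S:(S-x)\cap\Lambda=\alpha\}.$$

**Lemma 1.** *(i) For $s,\ell\ge1$ we have $\|h_{\ell+s}-h_\ell\|\lesssim(s/\ell)^c$, with $c\le1/4$.*

*(ii) There is $\nu_\alpha$ such that $\mathbb E\big|\Phi^\alpha(\eta_j)-\nu_\alpha|\eta_j|\big|\to0$.*

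Part (ii) plays the role of the Boltzmann–Gibbs principle of Brox and Rost [12].

### 2.3 One dimension

Duminil-Copin, Tassion and Teixeira [13, Theorem 1.3] proved the following box-crossing property. There are widths $\bar w_t$ such that four crossing probabilities lie in $[c,1-c]$ for all $t$. They are the horizontal crossings of boxes of size $3\bar w_t\times t$ and $\bar w_t\times3t$, and the vertical crossings of boxes of size $\bar w_t\times3t$ and $3\bar w_t\times t$.

Let $r_t$ be the largest $|x|$ visited by $\eta$ up to time $t$. The next lemma is derived from box crossing by gluing arguments of the kind used in [13].

**Lemma 2.** *There are lengths $w_t\gtrsim1$ with the following properties.*

*(a) We have $\rho_{t'}\asymp\rho_t$ and $w_{t'}\asymp w_t$ for $t\le t'\le2t$. For $t\le n$,*
$$\frac{\rho_n}{\rho_t}\lesssim\Big(\frac tn\Big)^c,\qquad\frac tn\lesssim\frac{w_t}{w_n}\lesssim\Big(\frac tn\Big)^c,\qquad\frac{\rho_tw_t}{\rho_nw_n}\lesssim\Big(\frac tn\Big)^c.$$

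*(b) A vertical strip of width $r$ is crossed within time $t$ with probability $\lesssim e^{-cr/w_t}$.*

*(c) For $t\le2n$ and $j=1,2$, we have $\mathbb E[(w_t+r_t)^j;\eta_n\ne\emptyset]\lesssim\rho_nw_t^j$.*

*(d) For $t\le n$ and $|y|\le3w_t$, both $0$ and $y$ reach level $n$ with probability $\gtrsim\rho_t\rho_n$.*

We also use a consequence of the monotonicity of extreme paths, which is due to Andjel and Gray [14].

**Lemma 3.** *If $x$ is the leftmost site of $S$ and $y$ lies to the right of $S$, then*
$$\Gamma_k(S,y)\ge u_k(S)\,\Gamma_k(x,y)/\rho_k.$$

## 3 Autocorrelation function

### 3.1 An exact expansion

In Secs. 3.1 and 3.2 the model is spread-out. Fix $m\le n$. Let two clusters evolve independently until $k$ steps remain, and jointly afterwards:

$$Q_k(y)=\mathbb E\,q_k\big(X\cup(Y+y)\big),\qquad X=\eta_{n-k},\quad Y=\tilde\eta_{m-k}.$$

Then $Q_m(y)-Q_0(y)=\operatorname{Cov}(\xi_m(y),\xi_n(0))$. With $T_k(m,n)=\sum_y(Q_k(y)-Q_{k-1}(y))$, we have

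$$\mathcal C(m,n)=\sum_{k=1}^mT_k(m,n),\qquad V_i(n)=\sum_{k=1}^iT_k(n,n).\tag{3.1}$$

The terms $Q_k$ and $Q_{k-1}$ differ in one respect. In $Q_{k-1}$, each site of $X\cap(Y+y)$ has a second, independent family of outgoing bonds. We add these families one at a time, in lexicographic order.

To write the result, take sets $X,Y$ containing $0$ and two independent bond configurations $\omega,\tilde\omega$. Let $W$ consist of the $\omega$-offspring of $X$, together with the $\tilde\omega$-offspring of those sites of $Y$ that lie outside $X$ or precede $0$. Let $J$ be the $\tilde\omega$-offspring of $0$. Define

$$\psi_k(X,Y)=\mathbb E\big[q_{k-1}(W)-q_{k-1}(W\cup J)\big].$$

Translating the common site to the origin gives

$$T_k(m,n)=\langle\!\langle\psi_k\rangle\!\rangle,\qquad\langle\!\langle F\rangle\!\rangle:=\mathbb E\sum_{x\in X,\,x'\in Y}F(X-x,Y-x').\tag{3.2}$$

Let $\mathcal W$ be the cluster grown from $W$, with $W$ placed at level $1$. Let $\mathcal D$ be the event that $\mathcal W$ is empty at level $k$. Let $\pi_R$ be the probability that the origin reaches level $k$, in an independent configuration, while avoiding $\mathcal W$ at levels $1,\dots,R$. Thus $\pi_k\le\pi_R\le\pi_0=\rho_k$. By (2.3) and Harris' inequality,

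$$\psi_k=\mathbb E[1_{\mathcal D}\,\pi_k],\qquad q_k(X)q_k(Y)\le\mathbb P(\mathcal D)\le q_k(X\cup Y).\tag{3.3}$$

In particular $\psi_k\le\rho_kq_k(X)$. Now (2.10) and (3.1) give

$$T_k(m,n)\lesssim\frac1k\Big(\frac kn\Big)^{1/2},\qquad\mathcal C(m,n)\lesssim\Big(\frac mn\Big)^{1/2},\qquad V_i(n)\lesssim\Big(\frac in\Big)^{1/2}.\tag{3.4}$$

### 3.2 The limit above four dimensions

Fix $\delta>0$ and $R$. Take $\delta m\le k\le(1-\delta)m$ and $m\le n\le m/\delta$. The symbol $o(1)$ refers to $m\to\infty$, uniformly in this range. We simplify $\psi_k$ in four steps.

*Truncation.* A path counted in $\pi_R$ but not in $\pi_k$ meets $\mathcal W$ at a level $s>R$. Hence

$$\mathbb E(\pi_R-\pi_k)\le\sum_{s=R+1}^k\rho_{k-s}\Big(\sum_{x\in X}B_s(x)+\sum_{x\in Y}B_s(x)\Big).$$

By (2.6), (2.8) and (2.9),

$$\langle\!\langle\mathbb E(\pi_R-\pi_k)\rangle\!\rangle\le\rho_k\big(\epsilon_R+o(1)\big),\qquad\epsilon_R=2K^2K_1L^{-d}\sum_{s>R}s^{1-d/2}.\tag{3.5}$$

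Here the levels $s$ of order $k$ contribute $O(k^{1-d/2}\log k)=o(\rho_k)$.

*Decoupling.* The variable $\pi_R$ depends only on the sites of $X,Y$ within distance $2RL$ of the origin, and on bonds that start in that region before time $R$. Descendants of sites farther than $3RL$ from the origin never use these bonds. Their extinction is therefore independent of $\pi_R$. It differs from $\mathcal D$ only if one of the $O(R^d)$ nearer sites has surviving descendants. Since $\pi_R\le\rho_k$,

$$\big|\mathbb E[1_{\mathcal D}\pi_R]-\mathbb P(\mathcal D)\,\mathbb E\pi_R\big|\lesssim R^d\rho_k^2.$$

*Factorization.* By (3.3) and (2.4),

$$0\le\mathbb P(\mathcal D)-q_k(X)q_k(Y)\le\sum_{s=0}^k\rho_{k-s}\sum_{x\in X,\,x'\in Y}B_s(x-x').$$

Apply (2.8) to each cluster and then use (2.9). The average $\langle\!\langle\cdot\rangle\!\rangle$ of the right side is $\lesssim\sum_{s\le k}\rho_{k-s}(1+s)^{2-d/2}$, which is $o(1)$ because $d>4$.

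*Local averaging.* The function $\mathbb E\pi_R/\rho_k$ depends only on the patterns $\alpha,\alpha'$ of $X,Y$ in the box of radius $2RL$. It is an average of ratios $u_{k-R}(S)/\rho_k$ over finitely many sets $S$. By (2.7) it converges to a limit $f_R(\alpha,\alpha')\in[0,1]$. Lemma 1(ii) and the independence of $X$ and $Y$ give

$$\mathbb E\Big|\sum_{\alpha,\alpha'}f_R(\alpha,\alpha')\Phi^\alpha(X)\Phi^{\alpha'}(Y)-\kappa_R|X||Y|\Big|=o(1),$$

where $\kappa_R=\sum_{\alpha,\alpha'}f_R(\alpha,\alpha')\nu_\alpha\nu_{\alpha'}$.

In particular $\langle\!\langle\mathbb E\pi_R\rangle\!\rangle/\rho_k\to\kappa_Ra^2$. So $\kappa_R$ decreases in $R$ to a limit $\kappa$. Using (3.5) with $R=0$ gives $\kappa\ge1-\epsilon_0$, which is positive for large $L$.

The four steps combine into

$$T_k(m,n)=\rho_k\Big(\kappa_R\,\mathbb E\big[|X|q_k(X)\big]\,\mathbb E\big[|Y|q_k(Y)\big]+O(\epsilon_R)+o(1)\Big).$$

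By (2.11), the two expectations equal $a(k/n)^2+o(1)$ and $a(k/m)^2+o(1)$. By (3.4), the omitted values of $k$ contribute $O(\delta^{1/2})$ to (3.1). We sum over $k$, and then let $m\to\infty$, $R\to\infty$ and $\delta\to0$, in that order. This proves (1.1), with

$$\sigma^2=\kappa a^2b/4.$$

For $n>m/\delta$, both $\mathcal C(m,n)$ and $(m/n)^2$ are $O(\delta^{1/2})$, so the limit is uniform in $n$.

### 3.3 One dimension

We first show that, for $1\le s\le n$ and $r\ge0$,

$$\sum_{|y|\le r}\Gamma_n(0,y)\lesssim\rho_n\rho_s(w_s+r),\qquad\sigma_n^2\lesssim\rho_n^2w_n.\tag{3.6}$$

Use (2.4), writing the cluster of $y$ as $\tilde\eta+y$. Let $\ell$ be the last level reached by $\eta$, capped at $n$.

If $\ell\le t$, the clusters can meet for at most $1+r_t+\tilde r_t$ values of $y$. By Lemma 2(c), the event $t/2<\ell\le t$ therefore contributes $\lesssim\rho_n\rho_tw_t$. The event $\ell\le1$ contributes $\lesssim\rho_n$. By Lemma 2(a), the sum over $t=s,s/2,\dots$ is $\lesssim\rho_n\rho_sw_s$.

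The event $\ell>s$ contributes at most $(r+1)\rho_s\rho_n$, and it is empty when $s=n$. This proves (3.6).

For a lower bound, write

$$\sigma_n^2-V_{n-s}(n)=\sum_y\mathbb E\operatorname{Cov}\big(\xi_n(x),\xi_n(x+y)\mid\xi_{n-s}\big).$$

Every term is nonnegative, and $\mathbb E[\xi_n(x+y)\mid\xi_{n-s}]\le\rho_s$. By Lemma 2(d), each term with $|y|\le3w_t$ is at least $\rho_n(c\rho_t-\rho_s)$. Take $t=\lfloor\delta s\rfloor$, with $\delta$ so small that $c\rho_t\ge2\rho_s$. For bounded $s$, use the term $y=0$ instead. We obtain

$$\sigma_n^2-V_{n-s}(n)\gtrsim\rho_n\rho_sw_s,\qquad\sigma_n^2\asymp\rho_n^2w_n,\tag{3.7}$$

where the second statement follows from the case $s=n$ and (3.6). With (2.2) and Lemma 2(a), this gives

$$1-A(n-s,n)\gtrsim\frac{\rho_sw_s}{\rho_nw_n}\gtrsim\Big(\frac sn\Big)^{1-c}.\tag{3.8}$$

Finally, consider distant times $m\le n/2$. Write $X=\eta_{n-m}$ and $Y=\tilde\eta_{n-m}$ in the formula (2.1) for $V_m(n)$. Only nonempty $X,Y$ contribute.

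The convex hulls of $X$ and $Y+y$ overlap for at most $1+r_{n-m}+\tilde r_{n-m}$ values of $y$. For those we use $\Gamma_m\le q_m(X)$. When the hulls are at distance $r$, (2.4) and Lemma 2(b) give $\Gamma_m\lesssim e^{-cr/w_m}$. Since $\mathbb E[q_m(X);X\neq\emptyset]=\rho_{n-m}-\rho_n$, Cauchy–Schwarz and Lemma 2(c) yield

$$V_m(n)\lesssim\rho_nw_n\sqrt{\rho_n(\rho_{n-m}-\rho_n)}+\rho_n^2w_m.$$

Given $N$, let $n^*(N)$ maximize $\rho_j+j\rho_N/N$ over $N\le j\le4N$. Comparison with $j=4N$ shows that $n^*\ge3N$. Maximality gives $\rho_{n^*-m}-\rho_{n^*}\le m\rho_N/N$ for $m\le n^*/2$. By (2.2), (3.7) and Lemma 2(a),

$$A(m,n^*)\lesssim(m/n^*)^c\qquad(m\le n^*/2).\tag{3.9}$$

## 4 Short time behaviour

Persistence concerns every time step, so we also need control of $\Psi$ over time differences much smaller than its age.

### 4.1 Above four dimensions

We claim that

$$\mathbb E(\Psi_{n+s}-\Psi_n)^2\lesssim(s/n)^c\qquad(1\le s\le n).\tag{4.1}$$

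The left side is the limit of $|\Lambda|^{-1}\operatorname{Var}(|\eta^\Lambda_{n+s}|-|\eta^\Lambda_n|)$, because the boundary layer has bounded width. Decompose this variance into martingale increments, one for each time step. The first $s$ steps contribute at most $2V_s(n)+2V_s(n+s)$.

At a later step $i$, the increment is the conditional fluctuation of $G_i(\eta_i^\Lambda)$, where

$$G_i=h_{n+s-i}-h_{n-i}\quad(i\le n),\qquad G_i=h_{n+s-i}\quad(i>n).$$

Given $\eta^\Lambda_{i-1}$, the sites of $\eta^\Lambda_i$ are occupied independently. By the Efron–Stein inequality, step $i$ contributes at most $\rho_i\|G_i\|^2$ per site. Always $\|G_i\|\le K$. By Lemma 1(i) and (3.4), the total is

$$\lesssim\Big(\frac sn\Big)^{1/2}+\sum_{s<i\le n}\frac1i\min\Big\{1,\Big(\frac s{n-i}\Big)^{2c}\Big\}+\frac sn\ \lesssim\ \Big(\frac sn\Big)^{2c}\log\frac{2n}s.$$

This proves (4.1).

### 4.2 One dimension

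Apply Lemma 3 to the sites on the right of a set $S$, and its mirror image to the sites on the left. The remaining terms are nonnegative, so

$$\sum_y\Gamma_m(S,y)\ge\frac{u_m(S)}{\rho_m}\Big(\sigma_m^2-\sum_{|y|\le\operatorname{diam}S}\Gamma_m(0,y)\Big).$$

Take $S=\eta_s$ with $s\le m$, and average. We have $\mathbb E\,u_m(\eta_s)=\rho_{m+s}$ and $\operatorname{diam}\eta_s\le2r_s$. Then (2.1), (3.6) and Lemma 2(c) give

$$\mathcal C(m,m+s)\ge\frac{\rho_{m+s}}{\rho_m}\sigma_m^2-C\rho_m\rho_sw_s\ge\Big(\frac{\rho_{m+s}}{\rho_m}-C\Big(\frac sm\Big)^c\Big)\sigma_m^2.\tag{4.2}$$

In particular, there is $\delta>0$ such that $A(m,m+s)\ge c$ for $s\le2\delta m$.

Suppose that a subsequential scaling limit $A_\infty$ were Markovian. Then $A_\infty(1,1+\delta)$ would be the product of the correlations across $k$ equal subintervals. By (3.8), this product is at most $(1-ck^{c-1})^k$, which tends to $0$ as $k\to\infty$. This contradicts $A_\infty(1,1+\delta)\ge c$, and proves the last assertion of Theorem 2.

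## 5 Global persistence

### 5.1 The exponent above four dimensions

Interpolate $\Psi$ linearly between integer times, and put

$$Z_N(\tau)=\Psi(Ne^\tau)\big/\sqrt{\operatorname{Var}\Psi(Ne^\tau)}.$$

By (3.4) and (1.1), for large $N$ the correlations of $Z_N$ are nonnegative and $\lesssim e^{-|\tau-\tau'|/2}$. By (1.1) they converge to $e^{-2|\tau-\tau'|}$. The bound (4.1) and Kolmogorov's criterion give tightness.

Hence $Z_N(\tau_0+\cdot)$ converges weakly on every compact interval, uniformly in $\tau_0\ge0$, to the Ornstein–Uhlenbeck process $e^{-2\tau}\beta(e^{4\tau})$, where $\beta$ is a Brownian motion. That process stays positive on $[0,\tau]$ with probability $\pi^{-1}\arcsin e^{-2\tau}$.

We now use the continuity theorem of Dembo and Mukherjee [16, Theorem 1.6]. It applies to centred, unit-variance Gaussian processes with nonnegative correlations under three hypotheses:

- the correlations decay uniformly faster than $\tau^{-1-c}$;
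- the laws of the suprema over bounded intervals converge, uniformly in the starting time, to those of a stationary limit;
- the persistence exponent of the limit is unchanged by a polynomially small shift of the level.

We have checked the first two. The third holds for the correlation $e^{-2\tau}$, by the criterion stated after their theorem. The conclusion is

$$\lim_{N,\tau\to\infty}\frac1\tau\log\mathbb P(Z_N>0\text{ on }[0,\tau])=-2.\tag{5.1}$$

Let $P(N,T)$ be the probability that $\Psi>0$ on $[N,T]$. Slepian's inequality gives $2^{-N}P(N,T)\le P(T)\le P(N,T)$. Letting $T\to\infty$ and then $N\to\infty$, we obtain

$$\theta_p:=-\lim_{T\to\infty}\frac{\log P(T)}{\log T}=2.$$

This completes the proof of Theorem 1.

### 5.2 Power laws in one dimension

*Lower bound.* On a block $[N,2N]$, (3.7) gives $\sigma_n\asymp\sigma_N$. For $m<n$ in the block, (4.2) gives

$$\frac{\mathbb E(\Psi_n-\Psi_m)^2}{\sigma_N^2}\lesssim\frac{|\sigma_n^2-\sigma_m^2|}{\sigma_N^2}+\frac{\rho_m-\rho_n}{\rho_N}+\Big(\frac{n-m}N\Big)^c.$$

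Sort the times by the values of the three bounded quantities $\sigma_n^2/\sigma_N^2$, $\rho_n/\rho_N$ and $n/N$. For every $\epsilon<1$, this covers the block by at most $C\epsilon^{-C}$ cells of $L^2$-diameter $\epsilon\sigma_N$.

By Dudley's entropy bound, the expected oscillation of $\Psi$ on one cell is $\lesssim\sigma_N\,\epsilon\sqrt{\log(2/\epsilon)}$. Fix $\epsilon$ small, independently of $N$. Then $\Psi$ is positive throughout any given cell with probability at least $1/4$.

The interval $[1,T]$ is covered by $O(\log 2T)$ such cells, and all correlations are nonnegative. Slepian's inequality gives $P(T)\ge4^{-C\log2T}$.

*Upper bound.* Sample $\Psi$ at the times $n^*(\lambda^k)$, $k=1,\dots,M$, where $\lambda$ is a large fixed integer. By (3.9), the off-diagonal entries in each row of the correlation matrix sum to at most $1/4$. Its eigenvalues therefore lie in $[3/4,5/4]$. The joint density of the normalized samples is at most

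$$(3\pi/2)^{-M/2}e^{-2|z|^2/5}.$$

Integration over the positive orthant gives $P(4\lambda^M)\le(\sqrt{5/3}/2)^M$. Since $\sqrt{5/3}<2$, this is a negative power of $\lambda^M$. The proof of Theorem 2 is complete.

## 6 Discussion

### 6.1 Comparison to existing simulations

Hinrichsen and Koduvely [4] measured an exponent $1.50(2)$ for negative fluctuations, and reported exponential decay for positive ones. Oerding and van Wijland suggested that the asymmetry comes from finite size or from transients. For bond percolation started from the full lattice, Theorem 2 shows that exponential decay cannot survive the thermodynamic limit.

The most precise data in [4] concern blocks of at most 16 sites. Once $|\Lambda|\rho_n<1$, a block is below its mean exactly when it is empty. Such data therefore probe a local quantity, for which the two signs need not behave alike.

### 6.2 Some speculations

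This subsection is a renormalization group argument and not a proof. The one-loop result of [1] corresponds to a decay rate $2+6c_1u$ in logarithmic time, where $u$ is the renormalized coupling and $c_1\approx0.059$. At $d=4$, the flow $\mu\,du/d\mu=6u^2$ gives $u\simeq1/(3\ln T)$. Integrating the rate suggests

$$P(T)\propto T^{-2}(\ln T)^{-2c_1},\qquad2c_1\approx0.118.$$

### 6.3 Final comments

The two theorems establish, for lattice models, the contrast predicted in [1]. The global order parameter is asymptotically Markovian above four dimensions. In one dimension it is not, yet its persistence still decays algebraically.

In $d=1$ we have neither proved that a single exponent exists nor found numerical values for $\theta_\pm$. We have proved nothing for $d=2,3,4$, and we have not computed the $\varepsilon^2$ term.

## 7 Appendix

### 7.1 Proof of Lemma 1

Let $\Phi$ be translation invariant, with $\Phi(\emptyset)=0$ and $\|\Phi\|<\infty$. Put $\Phi_\ell(S)=\mathbb E\,\Phi(\eta^S_\ell)$ and $M_\ell=\|\Phi_\ell\|$. Note that $M_{\ell'}\le KM_\ell$ for $\ell'\ge\ell$. Suppose that, for some symmetric summable $e\ge0$,

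$$|\Phi(S\cup S')+\Phi(S\cap S')-\Phi(S)-\Phi(S')|\le\sum_{x\in S\setminus S',\ x'\in S'\setminus S}e(x-x').\tag{7.1}$$

For $\Phi=h_0$ the left side vanishes. For $\Phi=\Phi^\alpha$, a multiple of the indicator of a box serves as $e$.

For $\Phi=h_s-h_0$, the left side counts the sites reached from both $S$ and $S'$ but not from $S\cap S'$. Summing over the level at which two such paths first meet shows that $e=K\sum_{i=1}^sB_i$ works. Thus $\|e\|_1\lesssim s$ in this case.

**A recursion.** Let $z\notin S$ and $I_i=\eta^z_i\cap\eta^S_i$. Let $I'_{i-1}\subset I_i$ be the offspring of $I_{i-1}$. Since $I_0=\emptyset$,

$$\mathbb E\,\Phi(I_\ell)=\sum_{i=1}^\ell\mathbb E\big[\Phi_{\ell-i}(I_i)-\Phi_{\ell-i}(I'_{i-1})\big].$$

A site of $I_i\setminus I'_{i-1}$ is reached from $z$ and from $S$ by disjoint paths. The van den Berg–Kesten (BK) inequality gives $\mathbb E|I_i\setminus I'_{i-1}|\le\sum_{x\in S}B_i(x-z)$.

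Now apply (7.1) to $\eta^z_\ell$ and $\eta^S_\ell$. The pairs on its right side are also reached by disjoint paths. Hence

$$|\Phi_\ell(S\cup z)-\Phi_\ell(S)-\Phi_\ell(0)|\le\sum_{x\in S}g(x-z),\qquad g=\sum_{i=1}^\ell M_{\ell-i}B_i+B_\ell*e.\tag{7.2}$$

For an arbitrary finite $S$, write

$$\Phi_{t+\ell}(S\cup0)-\Phi_{t+\ell}(S)=\mathbb E\big[\Phi_\ell(\eta_t\cup\eta^S_t)-\Phi_\ell(\eta^S_t)\big].$$

Add the sites $z\in\eta_t\setminus\eta^S_t$ one at a time, applying (7.2) to each. Two kinds of pairs $(z,x)$ occur.

- If $x\in\eta^S_t$, the paths to $z$ and $x$ are disjoint. The pair has probability at most $\tau_t(z)\rho_t$, whatever $S$ is.
- Pairs inside $\eta_t$ are bounded by (2.8).

Using (2.9), we obtain

$$M_{t+\ell}\le K|\Phi_\ell(0)|+\sum_{i=1}^\ell(K^3\rho_t+\gamma_i)M_{\ell-i}+C\|e\|_1(\rho_t+\ell^{1-d/2}),\tag{7.3}$$

where $\gamma_i=KK_1L^{-d}i^{1-d/2}$. We take $L$ so large that $\gamma:=\sum_i\gamma_i\le1/(8K^2)$.

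**Part (i).** Take $\Phi=h_s-h_0$. Then $M_\ell\le K$, and $\Phi_\ell(0)=O(\ell^{2-d/2})$ by (2.5).

Write $n=t+\ell$ with $\ell=\lfloor n/\lambda\rfloor$ and $\lambda\ge2$, so that $K^3\rho_t\le C_1/n$. Choose $\lambda\ge16C_1$. Then choose $c\le\min\{1/4,(d-4)/2\}$ with $(2\lambda)^c\le2$.

We prove $M_n\le D(s/n)^c$ by induction on $n$. If $\ell<s$, this is trivial for $D\ge2K$. Otherwise, split the sum of $\gamma_iM_{\ell-i}$ in (7.3) at $i=\ell/2$. The induction hypothesis gives

$$M_n\le\Big[\Big(\frac{2C_1}\lambda+2\gamma\Big)D+C\Big]\Big(\frac s\ell\Big)^c\le\Big(\frac34D+2C\Big)\Big(\frac sn\Big)^c.$$

This closes the induction for large $D$.

**Part (ii).** Take $\Phi=\Phi^\alpha$. Put $\mu_j=\min_\nu\|\Phi_j-\nu h_j\|$, and let $\nu^{(j)}$ be a minimizer. Put $a_\ell=\Phi_\ell(0)/h_\ell(0)$. Since $h_\ell(0)\ge1$, we have, for $\ell,i\ge j$,

$$|a_\ell-\nu^{(j)}|\le K\mu_j,\qquad\|\Phi_i-a_\ell h_i\|\le2K^2\mu_j.$$

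Apply (7.3) to $\Phi-a_\ell h_0$, for which the first term vanishes. Letting $t\to\infty$ and then $\ell\to\infty$ gives

$$\limsup_n\mu_n\le2K^2\gamma\,\mu_j\le\mu_j/4\qquad\text{for every }j.$$

Hence $\mu_n\to0$. It follows that $a_\ell$ converges to some $\nu_\alpha$, and that $\Phi'=\Phi-\nu_\alpha h_0$ satisfies $\|\Phi'_\ell\|\to0$.

Now condition on $\eta_{j-\ell}=S$. The mean of $\Phi'(\eta_j)$ is at most $\|\Phi'_\ell\|\,|S|$ in absolute value. At most $C_\ell|S|$ bonds matter, and each changes $\Phi'(\eta_j)$ by at most $C_\ell$. By Efron–Stein, the conditional variance is at most $C'_\ell|S|$. Therefore

$$\mathbb E|\Phi'(\eta_j)|\le K\|\Phi'_\ell\|+\big(C'_\ell K\rho_{j-\ell}\big)^{1/2}.$$

Let $j\to\infty$ and then $\ell\to\infty$. ∎

### 7.2 Proof of Lemma 2

We ignore integer parts and the parity of boxes, which affect only constants. Increasing events are combined by Harris' inequality.

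**The length scale.** A crossing of a strip of width $r$ contains crossings of about $r/\bar w_t$ disjoint boxes of width $\bar w_t$. Within time $3t$, it therefore has probability $\lesssim e^{-cr/\bar w_t}$. Comparing with the lower bound on horizontal crossings gives $\bar w_{t'}\lesssim\bar w_t$ for $t'\le3t$.

For large $t$, choose an even $s$ with $11s\le t\le17s$, and put $w_t=\bar w_s$. Then (b) holds, and so does the doubling property of $w$.

Choose an even $v\in(w_t,2w_t]$. For $0\le i\le7$, require a vertical crossing of the column $[-iv,-iv+w_t]$ during $[2is,(2i+3)s]$. For $i\le6$, require a right-to-left crossing spanning columns $i$ and $i+1$ during $[(2i+2)s,(2i+3)s]$. These crossings link up. With probability at least $c$, there is thus an open path

$$\zeta:\ [0,w_t]\times\{0\}\to(-\infty,-3w_t]\times\{t\}\quad\text{that never passes to the right of }w_t.$$

For bounded $t$ we put $w_t=t/4$, and the same holds.

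**One cluster.** A path from $0$ that reaches abscissa $w_t$ by time $t$ meets $\zeta$, and then the cluster survives to level $t$. Thus $\mathbb P(r_t\ge w_t)\lesssim\rho_t$. Going farther requires an independent strip crossing, so

$$\mathbb P(r_t\ge\lambda w_t)\lesssim\rho_te^{-c\lambda}\qquad(\lambda\ge1).\tag{7.4}$$

A path from $0$ to level $t$ either meets $\zeta$ or ends to its left. Hence $0$ reaches $(-\infty,-3w_t]\times\{t\}$ with probability $\gtrsim\rho_t$.

**Gluing.** Let $S\subset(-\infty,y]$ be symmetric about $x_0$, with $y-x_0\le3w_t$ and $t\le n$. With probability at least $u_n(S)/2$, the set $S$ reaches level $n$ by a path whose position at time $t$ is at least $x_0$. A path from $y$ that ends at or to the left of $x_0$ at time $t$ must meet it. So

$$\mathbb P(S\text{ and }y\text{ both reach level }n)\gtrsim\rho_tu_n(S).\tag{7.5}$$

This proves (d).

Write $u_n[r]$ for the survival probability of $r$ consecutive sites. It is subadditive in $r$, and $u_n[w_n]\ge c$ because of $\zeta$. By (7.5),

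$$\rho_t\,u_n[w_t]\lesssim\rho_n.\tag{7.6}$$

Taking $n=2t$ gives $\rho_{2t}\gtrsim\rho_t$.

Next take two adjacent runs of $r$ sites, with $r$ large and $r\le w_n$. Choose $t\le n$ with $w_t\le r\lesssim w_t$. Repeat the gluing with $S$ the last $w_t$ sites of the left run, and with a translate of $\zeta$ that starts in the right run. Both runs then survive with probability $\gtrsim u_n[w_t]\gtrsim u_n[r]$. Hence $u_n[2r]\le(2-c)u_n[r]$. Iterating this and using (7.6) gives

$$\rho_n/\rho_t\gtrsim(w_t/w_n)^{1-c}.\tag{7.7}$$

**Extinction.** An interval of length $\bar w_t$ dies within time $t$ with probability at least $c$. It suffices to forbid a vertical crossing of the surrounding box of width $3\bar w_t$, and the outward crossings of the two side boxes.

By Harris' inequality, an interval of length $2\lambda w_t$ then dies within time $t$ with probability at least $c(\lambda)$. Choose $\lambda$ so that the probability in (7.4) is at most $\rho_t/2$. This gives $\rho_{2t}\le(1-c)\rho_t$, and so $\rho_n/\rho_t\lesssim(t/n)^c$. Together with (7.7), this proves the three upper bounds in (a).

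For the remaining bound in (a), start from the half-line $(-\infty,0]$. By (b), the right edge advances in each period of length $t$ by an amount whose positive part has mean $\lesssim w_t$. By the mirror image of $\zeta$, it is beyond $3w_n$ at time $n$ with probability at least $c$. Hence $w_n\lesssim(n/t)w_t$.

Finally, (c) follows directly from (7.4) when $t>n/2$. For $t\le n/2$, subadditivity and (7.6) give

$$u_{n-t}(\eta_t)\lesssim1\{\eta_t\ne\emptyset\}\,(1+r_t/w_t)\,\rho_n/\rho_t,$$

and (7.4) again gives (c). ∎

### 7.3 Proof of Lemma 3

We recall the resampling argument of [14], which builds on [15]. Condition on $S$ reaching level $k$, and let $\mu_S$ be the law of the leftmost open path from $S$ to that level. Given this path, the bonds to its right are unconditioned. The mirror statement holds for the rightmost path.

Consider the following Markov chain on paths.

1. Keep the current path open, resample the bonds to its right, and pass to the rightmost open path from $S$.
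2. Keep the new path open, resample the bonds to its left, and pass to the leftmost open path from $S$.

The law $\mu_S$ is stationary. The chain converges to it, because with positive probability all the relevant resampled bonds are open, which erases the initial state.

Run the chains for $\{x\}$ and for $S$ with the same bonds, from ordered paths $\gamma_1\le\gamma_2$. If step 1 produces $\gamma_1'$ in the first chain, then $\max(\gamma_1',\gamma_2)$ is an open path from $S$ in the second. So $\gamma'_1\le\gamma_2'$.

If step 2 produces $\gamma_2''$ in the second chain, then $\min(\gamma_2'',\gamma_1')$ is an open path from $x$ in the first. So the order is again preserved. Hence $\mu_S$ stochastically dominates $\mu_{\{x\}}$.

Given the leftmost path $\gamma$, the site $y$ reaches level $k$ exactly when it reaches $\gamma$ or level $k$ through bonds to the right of $\gamma$. This probability increases as $\gamma$ moves to the right. Therefore

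$$\mathbb P(y\text{ survives}\mid S\text{ survives})\ge\mathbb P(y\text{ survives}\mid x\text{ survives}).$$

Subtracting $\rho_k$ and multiplying by $u_k(S)$ gives the lemma. ∎
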